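\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\GC}{[\mathbb{G},\mathcal{C}]}
\newcommand{\Loc}{\mathbf{Loc}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Principal bundles as Frobenius adjunctions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Townsend proved that principal bundles for a group or groupoid internal to a cartesian category correspond to stably Frobenius adjunctions, provided that the connected components adjunction exists and is itself stably Frobenius. We give a short proof by showing that both notions express the invertibility of one pullback functor. The proviso is not used, so the correspondence holds for every internal groupoid.
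\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the main theorem of \cite{T14}. That theorem concerns a group or groupoid $\G$ in a cartesian category $\C$, and the category $\GC$ of objects with a $\G$-action. It says that principal $\G$-bundles over an object $X$ are equivalent to stably Frobenius adjunctions $\C/X\rightleftarrows\GC$ over $\C$, on the assumption that $\G$ has a stably Frobenius connected components adjunction.

Any $\G$-object $P$ with an invariant map to $X$ gives a functor
\[
\Phi_P:\C/X\longrightarrow \GC/P,\qquad Y\longmapsto P\times_XY .
\]
We show that $P$ is principal exactly when $\Phi_P$ is an equivalence, and that the adjunctions in the theorem are exactly such equivalences followed by the slice adjunction $\GC/P\rightleftarrows\GC$.

The original proof first treats a group over $X=1$. It obtains effective descent by checking the conditions of Beck's theorem. For the converse it constructs the right adjoint as a tensor product, and checks the adjunction and the Frobenius conditions by calculating with the division map of the bundle. General $X$ is reached by slicing, and the groupoid case is stated without a separate proof.

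The closest later work is \cite{T17}, which extends the theorem to Hilsum--Skandalis maps under the same assumption on the groupoids. Two ingredients of our proof appear there, in the presence of a connected components functor: the adjunctions in question are slices (Lemma 4.2), and their morphisms are determined at the terminal object (Lemma 4.3). The first is proved there by reducing to $X=1$ and showing that a unit is a regular monomorphism. Effective descent is handled separately, again by Beck's theorem (Lemma 6.1). The slice statement also has a familiar analogue in the recognition of \'etale geometric morphisms \cite[Proposition 6.3.5.11]{L09}. Our third ingredient, Lemma \ref{galois}, is the classical criterion for Galois descent in the monadic form that goes back to \cite{BR70}; see \cite[Section 7]{CMM26} for a recent treatment by action monads.

We claim none of these three statements as new, and we prove each in the form required. Our contribution is to pass through $\Phi_P$ in both directions. A single comparison of universal arrows then shows both that the left adjoint is $P\times_X(-)$ and that $\Phi_P$ is an equivalence, after which effective descent needs no separate verification. There is no use of Beck's theorem, no tensor product or division map, and no reduction to $X=1$. Groups and groupoids are treated together, using only the Yoneda lemma and basic facts about adjunctions and monads. The assumption on connected components also disappears; as far as we know, this has not been noted before.

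The next section fixes definitions and proves the descent lemma. The third section proves the theorem. The fourth translates it into the language of \cite{T14}, and the last two comment on localic groupoids and on further work.

\section{Principal bundles and descent in a cartesian category}

Throughout, $\C$ is a cartesian (finitely complete) category, $X$ is an object of $\C$, and $\G$ is an internal groupoid with domain and codomain maps $d_0,d_1:G_1\to G_0$. A group is the case $G_0=1$. Formulas with elements are to be read in terms of generalised elements.

For $Y$ in $\C/X$ we write $!_Y:Y\to X$ for the structure map, which is also the unique morphism from $Y$ to the terminal object $1$ of $\C/X$. The forgetful functor $\Sigma_X:\C/X\to\C$ is usually left implicit. A morphism $f:P\to X$ is of \emph{effective descent} if $f^*:\C/X\to\C/P$ is monadic. This means that the comparison functor from $\C/X$ to the algebras of the monad $f^*\Sigma_f$ is an equivalence, where $\Sigma_f$ is composition with $f$.

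A \emph{$\G$-object} is an object $A$ with an anchor $A\to G_0$ and a unital, associative action $G_1\times_{G_0}A\to A$. Here $ga$ is defined when $a$ is anchored at $d_0g$, and $ga$ is anchored at $d_1g$. The $\G$-objects and $\G$-homomorphisms form a cartesian category $\GC$, whose finite limits are calculated in $\C/G_0$. A morphism $u:A\to Z$ of $\C$ is \emph{invariant} if $u(ga)=u(a)$. Invariant maps $A\to Z$ correspond to $\G$-homomorphisms $A\to\G^*Z$, where $\G^*Z$ is $G_0\times Z$ with the action $g(d_0g,z)=(d_1g,z)$.

\begin{definition}[\cite{K89,T14}]
A \emph{principal $\G$-bundle over $X$} is a $\G$-object $P$ with an invariant map $f:P\to X$ such that $f$ is of effective descent and the \emph{shear map}
\[
G_1\times_{G_0}P\longrightarrow P\times_XP,\qquad (g,p)\longmapsto(gp,p),
\]
is invertible. A morphism of principal bundles is a $\G$-homomorphism over $X$.
\end{definition}

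Let $f:P\to X$ be any invariant map. For $Y$ in $\C/X$, let $\G$ act on $P\times_XY$ by $g(p,y)=(gp,y)$. This $\G$-object is the pullback $P\times_{\G^*X}\G^*Y$, so:
\begin{itemize}
\item[($*$)] a $\G$-homomorphism $A\to P\times_XY$ is a pair consisting of a $\G$-homomorphism $A\to P$ and an invariant map $A\to Y$ with the same composite to $X$.
\end{itemize}
We obtain functors
\begin{align*}
L_P&:\C/X\to\GC, & L_PY&=P\times_XY,\\
\Phi_P&:\C/X\to\GC/P, & \Phi_PY&=(\pi_1:P\times_XY\to P).
\end{align*}

Now let $L\dashv R$ be an adjunction between cartesian categories, with unit $\eta$ and counit $\varepsilon$. Morphisms $W\to RB$ and $A\to B$ determine a \emph{Frobenius map}
\begin{equation}\label{frob}
(L\pi_1,\ \varepsilon_A\circ L\pi_2):L(W\times_{RB}RA)\longrightarrow LW\times_BA ,
\end{equation}
where $LW\to B$ is the transpose of $W\to RB$. The adjunction is \emph{Frobenius at $B$} if all these maps are invertible for the given $B$. It satisfies \emph{Frobenius reciprocity} if it is Frobenius at the terminal object, and it is \emph{stably Frobenius} if it is Frobenius at every $B$.

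For example, for an object $P$ of a cartesian category $\D$, the forgetful functor $\Sigma_P:\D/P\to\D$ has right adjoint $P\times(-)$. This adjunction is stably Frobenius, since \eqref{frob} is the canonical isomorphism $W\times_{P\times B}(P\times A)\cong W\times_BA$. It remains stably Frobenius when $\Sigma_P$ is precomposed with an equivalence.

\begin{definition}\label{over}
An \emph{adjunction over $\C$} from $\C/X$ to $\GC$ is an adjunction $L\dashv R$, with $L:\C/X\to\GC$, together with invariant maps $\lambda_Y:LY\to Y$, natural in $Y$, that are \emph{universal}: every invariant map $LY\to Z$ is $h\lambda_Y$ for a unique $h:Y\to Z$ in $\C$. A morphism $(L,\lambda)\to(L',\lambda')$ is a natural transformation $\alpha:L\to L'$ with $\lambda'\alpha=\lambda$.
\end{definition}

In other words, $Y$ is the object of orbits of $LY$. When the connected components functor $\Sigma_\G$ exists, this is the usual condition $\Sigma_\G L\cong\Sigma_X$, as we check in Section \ref{components}.

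\begin{lemma}[Galois descent]\label{galois}
An invariant map $f:P\to X$ is a principal $\G$-bundle if and only if $\Phi_P$ is an equivalence.
\end{lemma}

\begin{proof}
There are two monads on $\C/P$. At an object $q:A\to P$, anchored through $P$, they are given as follows, with $e$ denoting the appropriate identity arrow:
\[
\begin{array}{l|l|l|l}
 & \text{map to }P & \text{unit} & \text{multiplication}\\ \hline
TA=G_1\times_{G_0}A & (g,a)\mapsto g\,q(a) & a\mapsto(e,a) & (h,g,a)\mapsto(hg,a)\\
SA=P\times_XA & (p,a)\mapsto p & a\mapsto(q(a),a) & (p,p',a)\mapsto(p,a)
\end{array}
\]
A $T$-algebra structure is an action on $A$ for which $q$ is a $\G$-homomorphism, so the category of $T$-algebras is $\GC/P$. The monad $S$ is $f^*\Sigma_f$. Its comparison functor $K$ sends $Y$ to $P\times_XY$ with the structure map $(p,p',y)\mapsto(p,y)$.

The table shows that
\[
\theta_A:TA\to SA,\qquad (g,a)\mapsto(g\,q(a),a),
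\]
is a morphism of monads. The component $\theta_P$ is the shear map, and $\theta_A$ is its pullback along $q$. Restricting the algebra $KY$ along $\theta$ gives the action $g(p,y)=(gp,y)$, so $\Phi_P=\theta^*K$. If the shear map is invertible then $\theta^*$ is an isomorphism of categories, and in that case $\Phi_P$ is an equivalence if and only if $f$ is of effective descent.

It remains to show that $\theta_P$ is invertible whenever $\Phi_P$ is an equivalence. Regard $P$ as an object of $\C/X$ by means of $f$. Then $\theta_P$ is a morphism of $\GC/P$ from the free algebra $TP$ to $\Phi_PP$. For $Y$ in $\C/X$, consider
\begin{multline*}
\Hom_X(P,Y)\xrightarrow{\ \Phi_P\ }\Hom_P(\Phi_PP,\Phi_PY)\xrightarrow{\ -\circ\theta_P\ }\Hom_P(TP,\Phi_PY)\\
\longrightarrow\{\text{sections in $\C$ of }P\times_XY\to P\},
\end{multline*}
where $\Hom_X$ and $\Hom_P$ are taken in $\C/X$ and $\GC/P$, and the last map is restriction along the unit of $T$. The first map is bijective because $\Phi_P$ is full and faithful, and the last because $TP$ is free. The composite sends $k$ to the section $p\mapsto(p,k(p))$, so it too is bijective. Hence $-\circ\theta_P$ is bijective. Every object of $\GC/P$ is isomorphic to some $\Phi_PY$, so $\theta_P$ is invertible by the Yoneda lemma.
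\end{proof}

\section{The equivalence between principal bundles and Frobenius adjunctions}

We first show that a stably Frobenius adjunction over $\C$ makes $\Phi_{L1}$ an equivalence. The theorem then follows from the descent lemma.

\begin{proposition}\label{slice}
Let $(L\dashv R,\lambda)$ be a stably Frobenius adjunction over $\C$ from $\C/X$ to $\GC$. Put $P=L1$ and $f=\lambda_1:P\to X$. Then the natural map
\[
\kappa_Y=(L!_Y,\lambda_Y):LY\longrightarrow P\times_XY
\]
is invertible, and $\Phi_P$ is an equivalence.
\end{proposition}

\begin{proof}
Lift $L$ to $\bar L:\C/X\to\GC/P$ by $\bar LY=(L!_Y:LY\to P)$. This functor has the right adjoint $\bar RA=1\times_{RP}RA$, the pullback being taken along $\eta_1:1\to RP$. The counit at $A$ is
\[
\varepsilon_A\circ L\pi_2:L(1\times_{RP}RA)\longrightarrow A .
\]
As $\eta_1$ is the transpose of the identity of $P$, this is the Frobenius map \eqref{frob} with $W=1$ and $B=P$. So the counit of $\bar L\dashv\bar R$ is invertible.

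By ($*$) and the naturality of $\lambda$, the maps $\kappa_Y$ form a natural transformation $\bar L\to\Phi_P$. We claim that for all $W$ and $Y$ in $\C/X$ the function
\begin{equation}\label{univ}
\Hom_X(W,Y)\longrightarrow\Hom_P(\bar LW,\Phi_PY),\qquad h\longmapsto\kappa_Y\circ\bar Lh=(L!_W,\ h\lambda_W),
\end{equation}
is bijective. By ($*$), an element of the right hand side is a pair $(L!_W,u)$ in which $u:LW\to Y$ is invariant and $!_Y\circ u=f\circ L!_W={!_W}\circ\lambda_W$. Since $\lambda_W$ is universal, $u=h\lambda_W$ for a unique $h:W\to Y$ in $\C$, and the condition on $u$ is equivalent to $!_Y\circ h={!_W}$. This proves the claim.

The claim says that $\kappa_Y$ is a universal arrow from $\bar L$ to $\Phi_PY$. The counit at $\Phi_PY$ is another, so the two differ by an isomorphism, and $\kappa_Y$ is invertible. Cancelling $\kappa_Y$ in \eqref{univ} shows that $\bar L$ is full and faithful. It is essentially surjective because the counit is invertible. So $\Phi_P\cong\bar L$ is an equivalence.
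\end{proof}

\begin{theorem}\label{main}
Let $\G$ be any internal groupoid in a cartesian category $\C$, and let $X$ be an object of $\C$. Then $P\mapsto(L_P,\pi_2)$ is an equivalence from the category of principal $\G$-bundles over $X$ to the category of stably Frobenius adjunctions over $\C$ from $\C/X$ to $\GC$.
\end{theorem}

\begin{proof}
\emph{The functor is well defined.} If $P$ is principal then $\Phi_P$ is an equivalence, by Lemma \ref{galois}. So $L_P=\Sigma_P\Phi_P$ is the left adjoint of a stably Frobenius adjunction. By ($*$), invariant maps $P\times_XY\to Z$ correspond to morphisms $\Phi_PY\to\Phi_P(X\times Z)$ over $P$. Each of these is $\Phi_P(!_Y,h)$ for a unique $h:Y\to Z$, and the corresponding invariant map is $h\pi_2$. So $\pi_2$ is universal. A morphism of bundles $k:P\to Q$ is sent to the natural transformation with components $k\times_XY$.

\emph{It is full and faithful.} Let $\alpha:L_P\to L_Q$ satisfy $\pi_2\alpha=\pi_2$. Then $\alpha_1:P\to Q$ is a $\G$-homomorphism over $X$, and naturality at $!_Y$ gives $\pi_1\alpha_Y=\alpha_1\pi_1$. So $\alpha_Y=k\times_XY$ for all $Y$ if and only if $k=\alpha_1$.

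\emph{It is essentially surjective.} Given $(L\dashv R,\lambda)$, Proposition \ref{slice} and Lemma \ref{galois} show that $P=L1$ is a principal bundle, and $\kappa$ is an isomorphism $(L,\lambda)\cong(L_P,\pi_2)$.
\end{proof}

\begin{remark}
The right adjoint of $L_P$ is $RA=\Phi_P^{-1}(P\times A)$, with the product taken in $\GC$. Thus $L_PRA\cong P\times A$, and $RA$ is the object of orbits of $P\times A$. This is the tensor product used in \cite{T14}. Descent along $P\to X$ already provides it, which explains why no hypothesis on $\G$ is needed.
\end{remark}

The theorem is now proved. In \cite{T14} it is accompanied by the observation that the Frobenius condition need only be checked at one object, and we recover this too.

\begin{corollary}\label{one}
An adjunction over $\C$ from $\C/X$ to $\GC$ that is Frobenius at $\G^*X$ is stably Frobenius. In particular, when $X$ is terminal, Frobenius reciprocity implies stable Frobenius reciprocity.
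\end{corollary}

\begin{proof}
Keep the notation of Proposition \ref{slice}. The bijection \eqref{univ} did not use any Frobenius condition, so $\kappa_Y$ still agrees up to isomorphism with the counit of $\bar L\dashv\bar R$ at $\Phi_PY=P\times_{\G^*X}\G^*Y$. As $R$ preserves pullbacks, that counit is the Frobenius map
\[
L(1\times_{R\G^*X}R\G^*Y)\longrightarrow P\times_{\G^*X}\G^*Y ,
\]
which is invertible. So $L\cong L_P$, and hence $L$ preserves pullbacks.

For any $\G$-object $B$, the Frobenius map for $1\to R\G^*X$ and the projection $\G^*X\times B\to\G^*X$ gives a natural isomorphism $(L!_{RB},\varepsilon_B):LRB\to P\times B$. An arbitrary Frobenius map \eqref{frob} is therefore the composite of isomorphisms
\[
L(W\times_{RB}RA)\cong LW\times_{LRB}LRA\cong LW\times_{P\times B}(P\times A)\cong LW\times_BA .
\]
For the last assertion, note that $\G^*$ preserves the terminal object.
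\end{proof}

\section{Groupoids with connected components}\label{components}

Suppose that $\G^*$ has a left adjoint $\Sigma_\G$, the connected components functor. Invariant maps $LY\to Z$ then correspond to maps $\Sigma_\G LY\to Z$, so a natural family of invariant maps $\lambda_Y:LY\to Y$ corresponds to a natural transformation $\tau:\Sigma_\G L\to\Sigma_X$. By the Yoneda lemma, $\lambda_Y$ is universal if and only if $\tau_Y$ is invertible. The equation $\lambda'\alpha=\lambda$ becomes $\tau'\circ\Sigma_\G\alpha=\tau$. So Theorem \ref{main} takes the following form.

\begin{theorem}\label{original}
Let $\G$ be an internal group or groupoid in a cartesian category $\C$ for which $\Sigma_\G$ exists, and let $X$ be an object of $\C$. The category of principal $\G$-bundles over $X$ is equivalent to the category of stably Frobenius adjunctions $L\dashv R:\C/X\rightleftarrows\GC$ equipped with an isomorphism $\Sigma_\G L\cong\Sigma_X$, whose morphisms are the natural transformations of left adjoints compatible with these isomorphisms.
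\end{theorem}

This contains Theorems 3.3 and 4.1 of \cite{T14}, which assume in addition that $\Sigma_\G\dashv\G^*$ is stably Frobenius. With Corollary \ref{one} it also gives Proposition 3.1 and Corollary 3.4 of that paper.

\begin{remark}
In \cite{T14} the condition of being over $\C$ is written as an equality, although the construction there produces an isomorphism, and the compatibility of morphisms is left unstated. We have followed the precise formulation given in \cite[Section 3.2]{T17}. Compatibility cannot be omitted. For the trivial group in the category of abelian groups, with $X=0$, the category of principal bundles is trivial, whereas the identity functor has a natural endomorphism for each integer.
\end{remark}

\section{Application to localic groupoids}

Take $\C=\Loc$, the category of locales. In \cite[Section 5]{T14} an example of Plewe \cite{P97} is used to produce a localic groupoid whose connected components adjunction fails Frobenius reciprocity, so that the theorem of that paper does not apply to it. Theorem \ref{original} applies to every localic groupoid, since $\Loc$ has coequalizers and so $\Sigma_\G$ always exists.

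The application to geometric morphisms in \cite{T14} has three further inputs. The first is the representation of geometric morphisms by adjunctions between categories of locales \cite{T10}. The second is the equivalence $\Loc_{B\G}\simeq[\hat\G,\Loc]$ for open or proper $\G$, where $\hat\G$ is the \'etale completion. The third is that the connected components adjunction of $\hat\G$ is stably Frobenius. The third is no longer required; we have nothing to add to the first two.

\section{Further work}

In the representation of Hilsum--Skandalis maps in \cite{T17}, the slice $\C/X$ is replaced by $[\mathbb{H},\C]$ for a second groupoid $\mathbb{H}$. Some hypothesis on $\mathbb{H}$ is then unavoidable, because for trivial $\G$ the adjunction to be constructed is the connected components adjunction of $\mathbb{H}$. Theorem \ref{main} suggests that the hypothesis on $\G$ can be dropped there as well, but we have not pursued this.

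\end{document}
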